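\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\dx}{\Delta x}
\newcommand{\dt}{\Delta t}
\newcommand{\bv}{\bar v}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\title{\bf Selection of periodic viscosity solutions by the Lax--Friedrichs scheme: degenerate orbits, ties and non-convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent We ask which space-time periodic viscosity solution of a Hamilton--Jacobi equation is obtained from the Lax--Friedrichs scheme under hyperbolic scaling. Soga gave an answer in one space dimension, assuming finitely many hyperbolic orbits, a separatrix structure and an unproved Lipschitz bound on the difference solutions. We remove all three assumptions. In one dimension, for every $C^2$ Tonelli Hamiltonian, either the solution is unique up to constants, or every limit of the scheme is generated by the periodic orbits that minimize an explicit average of the Green matrix. The minimum is the first-order error of the effective Hamiltonian. The same holds in any dimension when the Aubry set consists of finitely many periodic orbits, however degenerate. For smooth Hamiltonians and hyperbolic orbits we break ties to all orders in the mesh size. Finally, we construct a real-analytic potential with three nondegenerate wells for which the scheme does not converge.
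\end{abstract}

\section{Introduction}
The subject of this paper is the Hamilton--Jacobi equation
\begin{equation}\label{HJ}
v_t+H(x,t,c+v_x)=h(c)\quad\mbox{in }\T^d\times\T,\qquad \T=\R/\Z .
\end{equation}
Here $c\in\R^d$ is fixed, and the effective Hamiltonian $h(c)$ is the only constant for which a periodic viscosity solution exists. When $d=1$, the derivative $u=v_x$ is a periodic entropy solution of $u_t+H(x,t,c+u)_x=0$. Our standing hypotheses are:
\begin{itemize}
\item[(H1)] $H\in C^2(\T^d\times\T\times\R^d)$;
\item[(H2)] $H_{pp}$ is positive definite;
\item[(H3)] $H(x,t,p)/|p|\to\infty$ uniformly as $|p|\to\infty$;
\item[(H4)] the Hamiltonian flow is complete.
\end{itemize}
We write $L(x,t,\xi)$ for the Legendre transform of $H$. The condition $|L_x|\le\alpha(|L|+1)$ of \cite{Soga17} may replace (H4). It bounds the speed of minimizers, so that $H$ can be modified for large $|p|$ without changing any of the objects below.

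Equation (\ref{HJ}) may have many solutions, even modulo constants, while its usual approximations have only one. It is therefore natural to ask whether an approximation singles out a solution. For the vanishing discount the answer is always yes in the autonomous case \cite{DFIZ}. For the vanishing viscosity, the question goes back to Jauslin, Kreiss and Moser \cite{JKM}. When the Aubry set consists of finitely many hyperbolic orbits, Bessi \cite{Bessi}, Anantharaman, Iturriaga, Padilla and S\'anchez-Morgado \cite{AIPS}, and Guerra and S\'anchez-Morgado \cite{GS} showed that the limits are generated by the orbits that minimize the mean Laplacian of the Peierls barrier. Degenerate wells of mechanical Hamiltonians are studied in \cite{Yu}. Recently Liu, Tran and Yu \cite{LTY} proved that the vanishing viscosity limit need not exist, with potentials of class $C^k$ for each finite $k$.

We treat the Lax--Friedrichs scheme in the form used by Soga \cite{Soga16,Soga17,Soga21}. Let $\dx=1/(2N)$ and $\dt=1/(2K)$ with $N,K\in\mathbb N$, and keep $\lambda=\dt/\dx$ fixed as $\Delta=(\dx,\dt)\to0$. The grids $\mathcal G_{\rm odd}$ and $\mathcal G_{\rm even}$ consist of the points $(m\dx,k\dt)$ with $m_1+\dots+m_d+k$ odd and even, respectively. Let $\mathcal B$ be the set of the $2d$ vectors $\pm e_j$, let $D_xv$ have the components $[v(x+\dx\,e_j,t)-v(x-\dx\,e_j,t)]/(2\dx)$, and put
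\[
R[v](x,t)=\frac1{\dt}\Big(v(x,t+\dt)-\frac1{2d}\sum_{\omega\in\mathcal B}v(x+\omega\dx,t)\Big)+H(x,t,c+D_xv).
\]
A periodic difference solution is a $\Z^{d+1}$-periodic function $\bv_\Delta$ on $\mathcal G_{\rm odd}$, together with a number $h_\Delta(c)$, such that
\begin{equation}\label{LF}
R[\bv_\Delta]=h_\Delta(c)\quad\mbox{on }\mathcal G_{\rm even}.
\end{equation}

\noindent{\bf Selection problem} (Soga \cite{Soga17}, $d=1$){\bf.} {\it After normalization, does the whole family $\bv_\Delta$ converge, and to which solution of (\ref{HJ})?}
\medskip

The closest earlier result is Theorem 2.1 of \cite{Soga17}; we use the labels of the arXiv version. It proves convergence to a Peierls barrier for $d=1$ under four assumptions. These are: (A1) the Aubry--Mather set consists of finitely many hyperbolic periodic orbits; (A2) their invariant manifolds form two separatrices; (A3) a certain integral $\Gamma^i$ is minimal on exactly one orbit; (A4) $D_x\bv_\Delta$ is equi-Lipschitz near the local unstable manifolds contained in the limit. The last assumption concerns the unknown difference solutions, and its validity is left open there. This paper adds the following.
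\begin{itemize}
\item[(1)] For $d=1$, a selection principle that holds for every $H$ and every $c$, with none of (A1)--(A4). Convergence follows from the analogue of (A3) alone.
\item[(2)] The same principle in all dimensions for finitely many periodic orbits, without hyperbolicity, and the optimal bound $h_\Delta(c)-h(c)=O(\dx)$ for every $H$.
\item[(3)] For smooth $H$ and hyperbolic orbits, convergence unless the best orbits are tied to all orders in $\dx$.
\item[(4)] A negative answer to the selection problem in general, already for a real-analytic mechanical Hamiltonian with hyperbolic orbits.
\end{itemize}

\section{Result}
We consider any family of solutions of (\ref{LF}) satisfying the CFL condition
\begin{itemize}
\item[(S)] $|H_p(x,t,c+D_x\bv_\Delta)|_\infty\le\Lambda<(d\lambda)^{-1}$ on $\mathcal G_{\rm even}$, with $\Lambda$ independent of $\Delta$.
\end{itemize}
Such families exist whenever $\lambda$ is below a threshold $\lambda_1$; see \cite{Soga16} for $d=1$ and \cite{Soga21} for general $d$. They are equi-Lipschitz (Lemma \ref{compact}), and we extend them to equi-Lipschitz functions on $\T^{d+1}$. A {\it limit of the scheme} is a uniform limit of a subsequence of $\bv_\Delta$, after addition of constants.

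For $z=(x,t)$ and $z'=(x',t')$ in $\T^{d+1}$, the Peierls barrier is
\[
h^\infty(z;z')=\liminf_{\mathbb N\ni n\to\infty}\ \inf\int_t^{t'+n}\{L(y,s,\dot y)-c\cdot\dot y+h(c)\}\,ds,
\]
where $y$ runs over the curves in $\T^d$ from $x$ to $x'$. The Aubry set is $\A=\{z: h^\infty(z;z)=0\}$. It is a disjoint union of graphs of minimizing extremals $\gamma$, which we call its orbits. We write $b(z)$ for the velocity of the orbit through $z$. Consider the condition
\begin{itemize}
\item[(P)] All orbits of $\A$ are periodic, and either $d=1$ or their number is finite.
\end{itemize}

Let $Q(w,\dot w)$ be the Hessian quadratic form of $L$ in $(x,\xi)$ along an orbit $\gamma$. For $z=(\gamma(t),t)$ define symmetric matrices by
\begin{equation}\label{green}
\begin{aligned}
G_T^+(z)e\cdot e&=\min\Big\{\int_{t-T}^tQ(w,\dot w)\,ds: w(t-T)=0,\ w(t)=e\Big\},\\
G_T^-(z)e\cdot e&=-\min\Big\{\int_t^{t+T}Q(w,\dot w)\,ds: w(t)=e,\ w(t+T)=0\Big\}.
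\end{aligned}
\end{equation}
Their limits $G^\pm$ as $T\to\infty$ are the Green matrices. They exist whether or not $\gamma$ is hyperbolic. For a symmetric matrix $P$ set
\[
\Sigma(\xi)=d^{-1}I-\lambda^2\xi\otimes\xi,\qquad
a(z,\xi;P)=\tr(\Sigma(\xi)P)+\lambda^2(\xi\cdot L_x-L_t)(z,\xi).
\]
On $\A$ we abbreviate $a(z,b(z);P)$ to $a(P)$. Writing $\langle\cdot\rangle$ for the time average over a periodic orbit, we define
\[
\Gamma=\langle a(G^+)\rangle .
\]
Under (P) this is a function on $\A$, constant on each orbit.

\begin{Thm}\label{main}
Assume (H1)--(H4) and (S).
\begin{enumerate}
\item[(1)] $|h_\Delta(c)-h(c)|\le C\dx$.
\item[(2)] If $d=1$ and (P) fails, then (\ref{HJ}) has only one periodic viscosity solution up to constants, and the normalized $\bv_\Delta$ converge to it.
\item[(3)] If (P) holds, then $\Gamma$ is continuous on $\A$ and
\begin{equation}\label{expansion}
h_\Delta(c)=h(c)-\frac{\dx}{2\lambda}\min_\A\Gamma+o(\dx).
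\end{equation}
Let $\A_*$ be the set of minimum points of $\Gamma$. Every limit $\bv$ of the scheme satisfies
\begin{equation}\label{selection}
\bv(z)=\min_{z'\in\A_*}\{\bv(z')+h^\infty(z';z)\}\quad\mbox{for all }z\in\T^{d+1}.
\end{equation}
\item[(4)] Suppose in addition that $\A_*$ is a single orbit or, more generally, that $h^\infty(z;z')+h^\infty(z';z)=0$ for all $z,z'\in\A_*$. Then for $z_*\in\A_*$ the whole family $\bv_\Delta-\bv_\Delta(z_*)$ converges uniformly to $h^\infty(z_*;\cdot)$.
\end{enumerate}
\end{Thm}

Let us compare this with \cite{Soga17}. On a hyperbolic orbit, $G^+=\zeta_{xx}$, where $\zeta$ is the local solution of (\ref{HJ}) that generates the unstable manifold. For $d=1$, formula (\ref{identity}) below gives $\Gamma=\langle\zeta_{xx}-\lambda^2\zeta_{tt}\rangle$, which is Soga's $\Gamma^i$ divided by the period. Thus his convergence theorem holds under (A1) and (A3) alone. The entropy solutions converge too: for $d=1$ and $\lambda<\lambda_1$, uniform convergence of $\bv_\Delta$ implies convergence of $D_x\bv_\Delta$ almost everywhere and in $C^0(\T;L^1(\T))$ \cite[Proposition 3.1(5)]{Soga17}. We do not prove (A4); it is simply not needed.

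Theorem \ref{main} also covers degenerate orbits and, for $d=1$, infinitely many orbits. For example, if $H=\frac12|p|^2-F(x)$ and $c=0$, then $\A=\{F=\min F\}\times\T$ and $\Gamma=d^{-1}\tr\sqrt{F_{xx}}$. In particular the rate in (1) is optimal. The previous rate for this scheme was $O(\sqrt{\dx})$ \cite{Soga16}; for the viscous analogue of (1) see \cite{TZ}.

We turn to ties. Suppose that $H\in C^\infty$ and that $\A$ consists of finitely many hyperbolic periodic orbits $\gamma_i$, with local solutions $\zeta^i$ as above. We shall see that there are smooth functions $\phi^i_k$ near $\gamma_i$ and unique numbers $\Gamma^i_k$ such that, for every $n$,
\begin{equation}\label{WKB}
R\Big[\zeta^i+\sum_{k=1}^n\dx^k\phi^i_k\Big]=h(c)-\sum_{k=1}^n\Gamma^i_k\dx^k+O(\dx^{n+1})\quad\mbox{near }\gamma_i .
\end{equation}
The first coefficient is $\Gamma^i_1=\Gamma(\gamma_i)/(2\lambda)$. Let $I_*$ be the set of indices $i$ for which the sequence $(\Gamma_1^i,\Gamma_2^i,\dots)$ is lexicographically smallest.

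\begin{Thm}\label{higher}
In this situation, and under (S), we have for $i\in I_*$ and every $n$
\[
h_\Delta(c)=h(c)-\sum_{k=1}^n\Gamma^i_k\dx^k+O(\dx^{n+1}).
\]
Moreover, statements (\ref{selection}) and (4) of Theorem \ref{main} hold with $\A_*$ replaced by the union of the orbits $\gamma_i$, $i\in I_*$.
\end{Thm}

When there is a tie to all orders, even analyticity does not give convergence.

\begin{Thm}\label{counter}
Let $d=1$, $c=0$ and $\lambda^{-1}\in\{5,6,7,\dots\}$. Every $C^2$-neighborhood of $F_0(x)=1-\cos6\pi x$ contains a real-analytic, even, $\frac13$-periodic function $F$ for which $H=\frac12p^2-F(x)$ has the following properties.
\begin{enumerate}
\item[(1)] $\A$ consists of the three hyperbolic equilibria $0,\pm\frac13$.
\item[(2)] For each $N$, (\ref{LF}) has a solution satisfying (S) with $\Lambda=4$, unique up to constants.
\item[(3)] The scheme has two limits whose difference is not constant.
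\end{enumerate}
\end{Thm}

For this $F$ the viscous solutions are $\frac13$-periodic by uniqueness, and so they do converge. The divergence is produced by the grid. The examples of \cite{LTY} rest on a different mechanism, an oscillating term of finite smoothness at the bottom of the wells. What the two constructions share is the sensitivity of a multiple well to small perturbations, known in semiclassical analysis as the flea on the elephant \cite{Simon}.

For $d\ge2$ we make no claim on selection when (P) fails.

\section{Preliminaries}
Until the proof of Theorem \ref{counter} we replace $H$ by $H(x,t,c+p)-h(c)$. Thus $c=0$ and $h(c)=0$, while $Q$ and $a$ are unchanged. We write $h_\Delta$ for $h_\Delta(c)$, and ``solution'' means periodic viscosity solution of (\ref{HJ}).

\subsection{Periodic viscosity solutions}
A continuous function $\psi$ on $\T^{d+1}$ is {\it dominated} if
\begin{equation}\label{dom}
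\psi(y(t),t)-\psi(y(t'),t')\le\int_{t'}^tL(y,s,\dot y)\,ds
\end{equation}
for all absolutely continuous curves $y$ and all $t'<t$. A curve giving equality is {\it calibrated}. We use the following facts from weak KAM theory; see \cite{Mather,CIS,Be08} for (W1)--(W3) and \cite{Massart} for (W4).
\begin{itemize}
\item[(W1)] Solutions $\bv$ are Lipschitz, semiconcave and dominated. Every point is the end of a calibrated curve $y$ defined for all earlier times. Before the end, $\bv$ is differentiable along $y$ and $\dot y=H_p(y,s,\bv_x)$. Two solutions that agree on $\A$ are equal. The functions $h^\infty(z;\cdot)$ are solutions, $h^\infty$ is Lipschitz and satisfies the triangle inequality, and $\psi(z')-\psi(z)\le h^\infty(z;z')$ for dominated $\psi$.
\item[(W2)] $\A$ is compact and $b$ is Lipschitz on it. Each dominated $\psi$ calibrates the orbits of $\A$, and has the $x$-derivative $p(z):=L_\xi(z,b(z))$ at $z\in\A$. A calibrated curve that meets $\A$ is part of an orbit of $\A$.
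\item[(W3)] Minimizers on time intervals of length at least one are extremals with uniformly bounded speed. Hence they are compact in $C^1_{\rm loc}$.
\item[(W4)] There is $\Phi\in C^1(\T^{d+1})$ with $\Phi_t+H(x,t,\Phi_x)\le0$, with equality exactly on $\A$.
\end{itemize}
Consequently $\ell(z,\xi):=L(z,\xi)-\Phi_t(z)-\xi\cdot\Phi_x(z)$ is nonnegative, and vanishes only when $z\in\A$ and $\xi=b(z)$.

For an orbit $\gamma$ of period $q$, lifted to $\R^d$, let $U_\delta=\{(x,t):|x-\gamma(t)|\le\delta\}$ and $p(t)=p(\gamma(t),t)$. A function on this tube is called periodic if it is invariant under the translation by $(\gamma(q)-\gamma(0),q)$. An orbit is {\it isolated} if it has a neighborhood containing no other point of $\A$.

\subsection{Discretization}
We use the control form of the scheme from \cite{Soga16,Soga21}, but only for one time step. Put $\rho_\omega(\xi)=\frac1{2d}-\frac\lambda2\,\omega\cdot\xi$ and
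\[
R^\xi[\phi](x,t)=\frac1{\dt}\Big(\phi(x,t+\dt)-\sum_{\omega\in\mathcal B}\rho_\omega(\xi)\phi(x+\omega\dx,t)\Big)-L(x,t,\xi).
\]
Then $R[\phi]=\max_{\xi\in\R^d}R^\xi[\phi]$, the maximum being attained at $\xi=H_p(x,t,D_x\phi)$. In particular $R$ is convex. Call $\xi$ {\it admissible} if $|\xi|_\infty\le(d\lambda)^{-1}$. In that case the $\rho_\omega$ form a probability distribution, under which $\omega\dx$ has mean $-\xi\dt$ and covariance $\dx^2\Sigma(\xi)\ge0$.

The {\it stencil} of $(x,t)\in\mathcal G_{\rm even}$ consists of the points $(x+\omega\dx,t)$ and the {\it top} $(x,t+\dt)$. Since the weights are nonnegative, we obtain at once:

\begin{Lemma}\label{touch}
(1) If the minimum of $\bv_\Delta-\phi$ on the stencil is attained at the top, then $h_\Delta\le R^{\xi}[\phi]\le R[\phi]$ for $\xi=H_p(x,t,D_x\bv_\Delta)$.

(2) If the maximum is attained at the top, then $h_\Delta\ge R^\xi[\phi]$ for every admissible $\xi$.
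\end{Lemma}

Whenever $\bv_\Delta-\phi$ has an interior extremum over the grid points of a region, we apply this lemma to the stencil with that top, and call $(x,t)$ the {\it contact point}.

For $\phi\in C^2$, $g\in C^1$ and any $u$, Taylor's formula gives, locally uniformly,
\begin{align}
R[\phi]&=\phi_t+H(x,t,\phi_x)-\frac{\dx}{2\lambda}(d^{-1}\tr\phi_{xx}-\lambda^2\phi_{tt})+o(\dx),\label{taylor}\\
R^\xi[u+\dx\,g]&=R^\xi[u]+\dx\,(g_t+\xi\cdot g_x)+o(\dx).\label{corr}
\end{align}
At a point where the space-time gradient of $\phi_t+H(x,t,\phi_x)$ vanishes, we have $\phi_{tt}=-H_t+H_p\cdot H_x+\phi_{xx}H_p\cdot H_p$. Since $L_x=-H_x$ and $L_t=-H_t$, at such a point
\begin{equation}\label{identity}
d^{-1}\tr\phi_{xx}-\lambda^2\phi_{tt}=a(x,t,H_p;\phi_{xx}).
\end{equation}
The next lemma replaces (\ref{taylor}) for nonsmooth functions.

\begin{Lemma}\label{consist}
Let $\xi$ be admissible. Suppose that $u(\cdot,t)-\frac12Px\cdot x$ is convex on the ball of radius $\dx$ about $x$, and that $u$ satisfies (\ref{dom}) on the segment from $(x-\xi\dt,t)$ to $(x,t+\dt)$. Then
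\[
R^\xi[u](x,t)\le-\frac{\dx}{2\lambda}a(x,t,\xi;P)+C\dx^2 .
\]
\end{Lemma}
\begin{proof}
Jensen's inequality and (\ref{dom}) give, respectively,
\begin{align*}
\sum_\omega\rho_\omega u(x+\omega\dx,t)&\ge u(x-\xi\dt,t)+\tfrac12\dx^2\tr(\Sigma(\xi)P),\\
u(x,t+\dt)&\le u(x-\xi\dt,t)+\dt\,L+\tfrac12\dt^2(L_t-\xi\cdot L_x)+C\dt^3,
\end{align*}
with $L$ and its derivatives evaluated at $(x,t,\xi)$. Subtract the first from the second.
\end{proof}

For $d=1$ the following is contained in \cite{Soga16}. We derive it from (S), using the argument of \cite{BS}.

\begin{Lemma}\label{compact}
The $\bv_\Delta$ are equi-Lipschitz, $h_\Delta\to0$, and every limit $\bv$ of the scheme is a solution. Its calibrated curves satisfy $|\dot y|_\infty\le\Lambda$. In particular $|b|_\infty\le\Lambda$ on $\A$.
\end{Lemma}
\begin{proof}
By (S) and (H3), $D_x\bv_\Delta$ is bounded. By Lemma \ref{touch} with $\phi=0$, so is $h_\Delta$. Fix a lattice cube of side $\dx$. By (\ref{LF}), the value at a vertex at time $t+\dt$ is the mean of the values at the $d$ adjacent vertices at time $t$, up to $O(\dx)$. In $d$ steps the simple random walk on the cube reaches each vertex of the right parity with probability at least $d^{-d}$. Hence the oscillation $o_k$ of $\bv_\Delta$ on the cube at time $k\dt$ satisfies $o_{k+d}\le(1-d^{-d})o_k+C\dx$. Periodicity in $k$ gives $o_k\le C\dx$, and the Lipschitz bound follows.

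Let $\bv_\Delta\to\bv$ and $h_\Delta\to h_0$ along a subsequence. For $(\tau,p)$ in the subdifferential of $\bv$, Lemma \ref{touch}(1) gives $\tau+\max_{|\xi|_\infty\le\Lambda}(\xi\cdot p-L)\ge h_0$. So $\bv$ is a viscosity supersolution of $v_t+H=h_0$. For $(\tau,p)$ in the superdifferential, Lemma \ref{touch}(2) gives $\tau+\xi\cdot p-L\le h_0$ for all admissible $\xi$. At a point of differentiability both apply. The maximum over admissible $\xi$ is then attained in the interior, and by concavity it is the global maximum. Thus $\bv_t+H(x,t,\bv_x)=h_0$ and $|H_p(x,t,\bv_x)|_\infty\le\Lambda$ at all such points. By convexity $\bv$ is also a viscosity subsolution, so $h_0=0$. The bound on calibrated curves follows from (W1).
\end{proof}

\subsection{Green matrices}
Along an orbit of $\A$ put
\[
\Ric(P)=\dot P+PH_{pp}P+PH_{px}+H_{px}^\top P+H_{xx},
\]
where $H_{px}$ is the Jacobian of $H_p$ in $x$. The orbits have no conjugate points, so the classical theory of the Jacobi equation applies \cite{Coppel,CI}. The matrices $G^\pm_T$ are continuous on $\A$. As $T\to\infty$, $G_T^-$ increases to $G^-$ and $G_T^+$ decreases to $G^+$. Moreover $G^-\le G^+$ and $\Ric(G^\pm)=0$ along each orbit. On a periodic orbit $G^\pm$ are periodic, and the convergence is uniform by Dini's theorem.

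Set $B^\pm=H_{px}+H_{pp}G^\pm$ and $W=G^+-G^-\ge0$. Completing the square gives
\begin{equation}\label{square}
Q(w,\dot w)=\frac d{ds}(G^\pm w\cdot w)+|\dot w-B^\pm w|_L^2,\qquad |f|_L^2:=L_{\xi\xi}f\cdot f .
\end{equation}

\begin{Lemma}\label{floquet}
On a periodic orbit of $\A$:
\begin{enumerate}
\item[(1)] $We\cdot e\le C|We|^2$ for all $e\in\R^d$;
\item[(2)] all Floquet multipliers of $\dot w=B^+w$ have modulus at least one;
\item[(3)] if $d=1$ and $W\not\equiv0$, the orbit is hyperbolic.
\end{enumerate}
\end{Lemma}
\begin{proof}
Subtracting the two Riccati equations gives $\dot W+(B^+)^\top W+WB^-=0$. Hence $W$ has constant rank. By periodicity its positive eigenvalues are bounded away from zero, which is (1). If $d=1$ and $W>0$, we also get $\langle B^++B^-\rangle=0$, while $\langle B^+-B^-\rangle=\langle H_{pp}W\rangle>0$. This is (3).

By (\ref{green}) and (\ref{square}), for each $e$ the infimum of $\int_{-\infty}^t|\dot w-B^+w|_L^2\,ds$ over compactly supported $w$ with $w(t)=e$ is zero. If (2) failed, the adjoint equation $\dot\chi=-(B^+)^\top\chi$ would have a nonzero complex solution decaying exponentially as $s\to-\infty$. But then $\chi(t)\cdot e=\int_{-\infty}^t\chi\cdot(\dot w-B^+w)\,ds$ is arbitrarily small for every $e$, a contradiction.
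\end{proof}

\section{Proof of result}
We first describe the plan. Put $E_\Delta=-2\lambda h_\Delta/\dx$. Every periodic orbit gives an upper bound for $E_\Delta$. An orbit on which the limit has a local minimum, relative to a strict subsolution, gives the matching lower bound. Such an orbit must therefore minimize $\Gamma$. This outline is that of \cite{AIPS,Bessi,GS,Soga17}.

In \cite{Soga17} the bounds come from variance estimates for the minimizing random walks, and this is why (A4) is needed there. We instead apply Lemma \ref{touch} to test functions perturbed by a corrector, in the manner of \cite{Evans}. The main difficulty is the lower bound on a degenerate orbit, where there is no unstable manifold to supply a test function. Lemma \ref{local} constructs one from a convex discounted control problem.

We begin with a dichotomy that belongs to classical Aubry--Mather theory (compare \cite{WE,Be05}). We include a proof of the form that we need.

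\begin{Prop}\label{dichotomy}
Let $d=1$. If two solutions have a nonconstant difference, then (P) holds. Under (P) all orbits of $\A$ have the same period.
\end{Prop}
\begin{proof}
Extend $b$ to a Lipschitz function on $\T^2$, and let $f:\R\to\R$ be the time-one map of $\dot x=b(x,t)$. It lifts an orientation-preserving homeomorphism of the circle, and all periodic points of such a map have the same period. This proves the last statement.

Let $\A_0=\{x\in\R:(x,0)\in\A\}$, and let $w$ be the difference of the two solutions. By (W1) and (W2), $w(\cdot,0)$ is $f$-invariant and nonconstant on $\A_0$. If the rotation number of $f$ were irrational, all orbits on the circle would have the same $\omega$-limit set, and $w(\cdot,0)$ would be constant on $\A_0$. So the rotation number is some $r/q$, and every orbit of the increasing map $\hat f=f^q-r$ converges to a fixed point. We must show that $\hat f$ fixes each point of $\A_0$.

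Suppose that $\hat f(x_0)>x_0$ with $x_0\in\A_0$; the other case is symmetric. There are closed curves in $\T^2$ through $(x_0,0)$ whose actions tend to zero. Running each $q$ times, we get lifts $y_n:[0,qk_n]\to\R$ with $y_n(0)=x_0$, $y_n(qk_n)\in x_0+\Z$, and actions $\alpha_n=\int\ell\,ds\to0$. For each $\ep>0$ we have $|\xi-b(z)|\le\ep+C_\ep\ell(z,\xi)$. By Gronwall's inequality, the points $x_{n,k}=y_n(kq)-kr$ satisfy
\[
\ep_n:=\max_k|x_{n,k+1}-\hat f(x_{n,k})|\to0 .
\]
For large $n$, induction gives $x_{n,k}>x_0$ for all $k\ge1$. Hence $x_{n,k_n}\ge x_0+1$.

Let $x'\in(x_0,x_0+1)$ be a fixed point of $\hat f$. The first $x_{n,k}$ with $x_{n,k}\ge x'$ is at most $x'+\ep_n$. Applying (\ref{dom}) to both solutions on the two pieces of $y_n$ gives $|w(x_{n,k},0)-w(x_0,0)|\le\alpha_n$. So $w(x',0)=w(x_0,0)$. Thus $w(\cdot,0)$ takes one value on all fixed points, and therefore on $\A_0$. This is a contradiction.
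\end{proof}

\begin{Prop}\label{upper}
For every periodic orbit $\gamma$ of $\A$ we have $\limsup_{\Delta\to0}E_\Delta\le\Gamma(\gamma)$.
\end{Prop}
\begin{proof}
We may assume that $\bv_\Delta\to\bv$. Let $G^\eta$ be defined like $G^+$, with $Q+\eta|w|^2$ in place of $Q$. It is periodic and $\Ric(G^\eta)=\eta I$. It decreases to $G^+$ as $\eta\downarrow0$, because both matrices are given by infima over the same compactly supported $w$. Adding a small multiple of $I$ and mollifying, we find a smooth periodic $P(t)$ with $G^+<P<G^\eta+\eta I$ and $\Ric(P)>0$.

With $y=x-\gamma(t)$, define the periodic $C^2$ function
\[
\phi(x,t)=\bv(\gamma(t),t)+p(t)\cdot y+\tfrac12P(t)y\cdot y .
\]
Hamilton's equations give $\phi_t+H(x,t,\phi_x)=\frac12\Ric(P)y\cdot y+o(|y|^2)$. This is nonnegative on a thin tube and zero on $\gamma$, so (\ref{identity}) holds on $\gamma$.

Fix $T$ with $G_T^+<P$ on $\gamma$. Apply (\ref{dom}) along $\gamma+w$, where $w$ is the minimizer defining $G_T^+y\cdot y$. Uniformly in $t$ we get
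\[
\bv(x,t)\le\bv(\gamma(t),t)+p(t)\cdot y+\tfrac12G_T^+y\cdot y+o(|y|^2).
\]
So on a thin tube $\bv-\phi$ is zero on $\gamma$ and negative elsewhere.

Choose a periodic $g(t)$ with $2\lambda g'=a(P)-\langle a(P)\rangle$. The maximum points of $\bv_\Delta-\phi-\dx\,g$ on the grid in the tube tend to $\gamma$. Hence $\xi=H_p(x,t,D_x\phi)$ is eventually admissible at the contact points, by Lemma \ref{compact}. Lemma \ref{touch}(2) and (\ref{taylor})--(\ref{identity}) give
\[
h_\Delta\ge R[\phi]+\dx\,g'+o(\dx)\ge-\frac{\dx}{2\lambda}\langle a(P)\rangle+o(\dx).
\]
Let $\eta\to0$.
\end{proof}

For the lower bound we regularize with the forward Lax--Oleinik semigroup, as in \cite{Be07}:
\[
\mathcal T_T\psi(x,t)=\max_{y(t)=x}\Big\{\psi(y(t+T),t+T)-\int_t^{t+T}L(y,s,\dot y)\,ds\Big\}.
\]

\begin{Lemma}\label{forward}
Let $\psi$ be dominated, $T\ge1$ and $u=\mathcal T_T\psi$. Then $u$ is dominated, $u\le\psi$, and $u=\psi$ on $\A$. The functions $u(\cdot,t)$ are uniformly semiconvex. For $z_0\in\A$ and $\eta>0$, the function $u-\frac12(G_T^-(z_0)-\eta I)x\cdot x$ is convex in $x$ on a neighborhood of $z_0$.
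\end{Lemma}
\begin{proof}
The semigroup preserves order and continuity, and $\psi$ is dominated exactly when $\mathcal T_s\psi\le\psi$ for all $s\ge0$. Together with (W2), this proves the first three assertions.

Let $y$ be a maximizer for $u(x,t)$, and let $w(t)=e$, $w(t+T)=0$. Using the competitors $y\pm w$ we find
\[
u(x+e,t)+u(x-e,t)-2u(x,t)\ge-\int_t^{t+T}\{L[y+w]+L[y-w]-2L[y]\}\,ds,
\]
where $L[y]=L(y,s,\dot y)$. Taking $w$ affine in $s$ gives semiconvexity, by (W3).

Now take for $w$ the minimizer defining $G_T^-(z_0)e\cdot e$, translated in time; it is linear in $e$. A maximizer for $u(z_0)$ is calibrated by $\psi$. So by (W2) and (W3), $y$ tends in $C^1$ to the orbit of $z_0$ as $(x,t)\to z_0$. The right side is therefore at least $(G_T^-(z_0)-\eta I)e\cdot e$ for $(x,t)$ near $z_0$ and small $e$.
\end{proof}

This lemma yields $G^-$, whereas $\Gamma$ involves $G^+$. The next lemma closes the gap.

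\begin{Lemma}\label{local}
Let $\gamma$ be a periodic orbit of $\A$, $\bv$ a solution and $\psi$ a dominated function. Suppose that $\bv=\psi$ on $\gamma$ and $\bv>\psi$ elsewhere in some tube about $\gamma$. Let $0<\theta<\frac14$ and $P=G^+-\theta(W+I)$. Then there is a periodic function $\phi$ on a tube $U_{\delta'}$ such that:
\begin{enumerate}
\item[(i)] $\phi(\cdot,t)-\frac12P(t)x\cdot x$ is convex;
\item[(ii)] $\phi$ satisfies (\ref{dom}) along Lipschitz curves in $U_{\delta'}$ with $|\dot y-\dot\gamma|\le\delta'$;
\item[(iii)] $|\phi(x,t)-\bv(\gamma(t),t)-p(t)\cdot(x-\gamma(t))|\le C|x-\gamma(t)|^2$;
\item[(iv)] $\inf_{U_{\delta'}\setminus U_r}(\bv-\phi)>0$ for $0<r<\delta'$.
\end{enumerate}
\end{Lemma}
\begin{proof}
{\it Step 1: a quadratic inequality.} Let $0<\kappa\le1$, and write $d\mu=e^{\kappa(s-t)}ds$ on $(-\infty,t]$. For bounded Lipschitz $w$ put $f^\pm=\dot w-B^\pm w$, $e=w(t)$ and
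\[
\mathcal I(w)=\int\{Q(w,\dot w)+\kappa G^-w\cdot w\}\,d\mu .
\]
Integrating (\ref{square}) by parts with each sign, we get
\[
\mathcal I(w)=G^-e\cdot e+\int|f^-|_L^2\,d\mu
=G^+e\cdot e+\int\{|f^+|_L^2-\kappa Ww\cdot w\}\,d\mu .
\]
Since $f^--f^+=H_{pp}Ww$, Lemma \ref{floquet}(1) gives $Ww\cdot w\le C_1(|f^+|_L^2+|f^-|_L^2)$. Fix $\kappa$ with $C_1\kappa\le\theta$. Combining the two expressions with weights $\theta$ and $1-\theta$ yields
\[
\mathcal I(w)\ge(G^+-\theta W)e\cdot e+\tfrac12\int|f^+|_L^2\,d\mu .
\]
By Lemma \ref{floquet}(2), the solution operator of $\dot w=B^+w$ from time $s'$ back to time $s\le s'$ has norm at most $Ce^{\kappa(s'-s)/4}$. Variation of constants and Young's convolution inequality give
\[
\|w\|^2:=\int(|w|^2+|\dot w|^2)\,d\mu\le C_2\Big(|e|^2+\int|f^+|_L^2\,d\mu\Big).
\]
Fix $\eta>0$ with $2\eta C_2\le\theta$. Then, for every $t$,
\begin{equation}\label{coercive}
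\mathcal I(w)-2\eta\|w\|^2\ge P(t)e\cdot e .
\end{equation}

{\it Step 2: definition of $\phi$.} Choose $T$ with $G_T^-\ge G^--\frac\eta2I$ on $\gamma$, and let $u=\mathcal T_T\psi$. By Lemma \ref{forward} and compactness, there is $\delta>0$ with the following three properties. On $U_\delta$, the function $u-\frac12(G^-(t)-\eta I)x\cdot x$ is convex in $x$. The Hessian of $L$ in $(x,\xi)$ is at least $Q-\eta I$ when $|x-\gamma|\le\delta$ and $|\xi-\dot\gamma|\le\delta$. Finally, $\bv>\psi$ on $U_\delta$ off $\gamma$.

Call a Lipschitz curve {\it allowed} if $|y-\gamma|\le\delta$ and $|\dot y-\dot\gamma|\le\delta$. For $(x,t)\in U_\delta$ set
\[
\phi(x,t)=\inf J(y),\qquad J(y)=\int\{L(y,s,\dot y)+\kappa u(y,s)\}\,d\mu,
\]
the infimum being over allowed curves on $(-\infty,t]$ with $y(t)=x$. This function is bounded and periodic. The allowed curves form a convex set. If $y\pm w$ are allowed, then by (\ref{coercive})
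\[
J(y+w)+J(y-w)-2J(y)\ge\mathcal I(w)-2\eta\|w\|^2\ge P(t)w(t)\cdot w(t).
\]
This proves (i).

Since $u$ is dominated, integration by parts gives $J(y)\ge u(x,t)$. Thus $\phi\ge u$. Along an allowed curve, concatenation shows that $m(s)=\phi(y(s),s)$ satisfies
\[
e^{\kappa t}m(t)-e^{\kappa t'}m(t')\le\int_{t'}^te^{\kappa s}(L+\kappa u)\,ds .
\]
So $m$ has bounded variation, has only downward jumps, and $dm\le(L+\kappa(u-m))\,ds\le L\,ds$. This proves (ii).

{\it Step 3: comparison with $\bv$.} Let $y$ be a calibrated curve of $\bv$ ending at $(x,t)$. Along it, $\bv-\psi$ does not increase backward in time. Since $\bv-\psi$ has a strict local minimum on $\gamma$, the curve stays for all $s\le t$ in any prescribed tube, provided that $(x,t)$ is close enough to $\gamma$. By (W2) and (W3), its velocity then stays close to $\dot\gamma$. So $y$ is allowed when $(x,t)\in U_{\delta'}$ and $\delta'\le\delta$ is small.

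Calibration gives $\bv(x,t)=\int(L+\kappa\bv)\,d\mu$ along $y$. Since $u\le\psi$, we obtain
\[
\bv(x,t)-\phi(x,t)\ge\kappa\int(\bv-\psi)(y(s),s)\,d\mu .
\]
As the speed of $y$ is bounded, this proves (iv). It also shows that $u\le\phi\le\bv$. Now $u$ is semiconvex in $x$, $\bv$ is semiconcave, and on $\gamma$ they have the same value and the same $x$-derivative $p(t)$. This proves (iii).
\end{proof}

\begin{Prop}\label{lower}
Assume (P). Then $\Gamma$ is continuous on $\A$. Let $\bv_\Delta\to\bv$ along a subsequence, let $\tilde v$ be any solution, and let $\psi=(1-\ep)\tilde v+\ep\Phi$ with $0<\ep\le1$. The set $Z$ of minimum points of $\bv-\psi$ is a union of orbits of $\A$, and along the subsequence
\[
\liminf E_\Delta\ge\min_Z\Gamma .
\]
\end{Prop}
\begin{proof}
All orbits have a common period $q$. On a non-isolated orbit we have $G^-=G^+$. Indeed, in that case $d=1$, and otherwise the orbit would be hyperbolic by Lemma \ref{floquet}(3), hence isolated among the $q$-periodic orbits.

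Put $\Gamma_T^\pm=\langle a(G_T^\pm)\rangle$. These functions are continuous on $\A$. Since $\Sigma(b)\ge0$, we have $\Gamma_T^-\le\Gamma\le\Gamma_T^+$, and both bounds converge monotonically to $\Gamma$ on non-isolated orbits. Hence $\Gamma$ is continuous at those orbits, and it is trivially continuous at the others.

Along a calibrated curve of $\bv$, the increment of $\bv-\psi$ is at least $\ep\int\ell\,ds$. This is positive if the curve ends outside $\A$. So $Z\subset\A$, and $Z$ is a union of orbits by (W2). Add a constant to $\psi$ so that $\bv=\psi$ on $Z$.

{\it Case 1: $Z$ contains an isolated orbit $\gamma$.} Take $\phi$ and $P$ from Lemma \ref{local}, and a periodic $g(t)$ with $2\lambda g'=a(P)-\langle a(P)\rangle$. By (iii) and (iv), the minimum points of $\bv_\Delta-\phi-\dx\,g$ on the grid in $U_{\delta'}$ tend to $\gamma$. By (i) and (iii), $D_x\phi-p(t)\to0$ at the contact points. Hence $\xi=H_p(x,t,D_x\phi)$ satisfies $\xi-\dot\gamma(t)\to0$. It is eventually admissible, and (ii) applies to the segment in Lemma \ref{consist}. That lemma and Lemma \ref{touch}(1) give
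\[
h_\Delta\le R^\xi[\phi]+\dx\,g'+o(\dx)\le-\frac{\dx}{2\lambda}\langle a(P)\rangle+o(\dx).
\]
Letting $\theta\to0$, we get $\liminf E_\Delta\ge\Gamma(\gamma)$.

{\it Case 2: no orbit in $Z$ is isolated.} Fix $T\ge1$ and $\eta>0$. We first find $g\in C^1(\T^{d+1})$ with
\begin{equation}\label{cohom}
|2\lambda(g_t+b\cdot g_x)-a(G_T^-)+\Gamma_T^-|\le\eta\quad\mbox{on }\A .
\end{equation}
Let $f$ be a smooth function on $\T^{d+1}$ that is uniformly close to $a(G_T^-)/(2\lambda)$ on $\A$. Let $b'$ be a mollification of a Lipschitz extension of $b$, and let $\varphi_s$ be the flow of $(b',1)$. The function $g=q^{-1}\int_0^qs\,f\circ\varphi_s\,ds$ satisfies
\[
g_t+b'\cdot g_x=f\circ\varphi_q-q^{-1}\int_0^qf\circ\varphi_s\,ds .
\]
As the mollification is removed, $g_x$ stays bounded and the right side tends to $f-\langle f\rangle$ uniformly on $\A$. This gives (\ref{cohom}).

Let $u=\mathcal T_T\psi$. Since $u\le\psi$ with equality on $\A$, the set of minimum points of $\bv-u$ is again $Z$. Pass to a subsequence realizing $\liminf E_\Delta$, along which the minimum points of $\bv_\Delta-u-\dx\,g$ converge to some $z_0\in Z$. The function $u$ is continuous, uniformly semiconvex in $x$, and has the $x$-derivative $p(z_0)$ at $z_0$. So $D_xu\to p(z_0)$ at the contact points, and $\xi=H_p(x,t,D_x(u+\dx\,g))\to b(z_0)$.

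Lemmas \ref{touch}(1), \ref{consist} and \ref{forward}, together with (\ref{corr}), (\ref{cohom}) and $\tr\Sigma\le1$, now give
\[
\liminf E_\Delta\ge\Gamma_T^-(z_0)-2\eta\ge\min_Z\Gamma_T^--2\eta .
\]
On the compact set $Z$, the continuous functions $\Gamma_T^-$ increase to $\Gamma$. Let $\eta\to0$ and $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Fix one limit $\bv$ of the scheme. At a minimum of $\bv_\Delta-\mathcal T_1\bv$, Lemmas \ref{touch}(1) and \ref{consist} with $P=-CI$ give $h_\Delta\le C\dx$.

At a maximum of $\bv_\Delta-\bv$, take a calibrated curve $y$ ending at the top $(x,t+\dt)$ of the stencil. The velocity $\xi=(x-y(t))/\dt$ is admissible by Lemma \ref{compact}. Calibration and semiconcavity give
\begin{align*}
\bv(x,t+\dt)&=\bv(y(t),t)+\dt\,L(x,t,\xi)+O(\dt^2),\\
\sum_\omega\rho_\omega\bv(x+\omega\dx,t)&\le\bv(y(t),t)+C\dx^2 .
\end{align*}
Hence $h_\Delta\ge R^\xi[\bv]\ge-C\dx$.

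(2) This follows from Proposition \ref{dichotomy} and Lemma \ref{compact}.

(3) Propositions \ref{upper} and \ref{lower} show that $E_\Delta\to\min_\A\Gamma$ along every subsequence on which $\bv_\Delta$ converges. This gives (\ref{expansion}).

Let $\tilde v$ be the right side of (\ref{selection}). It is a solution, being a minimum of solutions. We have $\tilde v\ge\bv$, with equality on $\A_*$. Suppose that $\tilde v\ne\bv$. Then $\min(\bv-\tilde v)<0$, so for small $\ep$ the compact set $Z$ of Proposition \ref{lower} is disjoint from $\A_*$. This gives $\liminf E_\Delta\ge\min_Z\Gamma>\min_\A\Gamma$, a contradiction.

(4) For $z'\in\A_*$, the hypothesis and (W1) give $\bv(z')=\bv(z_*)+h^\infty(z_*;z')$. By (\ref{selection}) and the triangle inequality, $\bv\ge\bv(z_*)+h^\infty(z_*;\cdot)$. The reverse inequality holds by (W1). So all normalized limits coincide.
\end{proof}

The other two theorems require localization with an exponentially small error. We obtain it from a smoothed minimum.

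\begin{Lemma}\label{soft}
Let $M,\beta,\nu>0$. There are $\kappa,C>0$, depending only on $M,\beta,\lambda,d$ and $\sup_{|p|\le dM}|H_p|$, with the following property. Suppose that $\phi$ and $\psi$ have oscillation at most $M\dx$ on a stencil, and that $R[\phi]\le r$ and $R[\psi]\le r+M$ there. Suppose also that $R[\psi]\le r-\beta$ if $\phi-\psi\ge\nu/2$ at the top. Then
\[
\tilde\phi=-\frac{\dx}\kappa\log\big(e^{-\kappa\phi/\dx}+e^{-\kappa(\psi+\nu)/\dx}\big)
\]
satisfies $R[\tilde\phi]\le r+Ce^{-\kappa\nu/(2\dx)}$. Moreover $\tilde\phi=\min(\phi,\psi+\nu)+O(\dx)$.
\end{Lemma}
\begin{proof}
The last statement is clear. With $S(s)=\log(1+e^s)$ we have
\[
\tilde\phi=\phi-\frac{\dx}\kappa S\Big(\frac{\kappa(\phi-\psi-\nu)}{\dx}\Big).
\]
Let $s_0\in(0,1)$ be the value of $S'$ at the argument belonging to the top. The argument varies by at most $2M\kappa$ on the stencil, and we require $2M\kappa\le1$. Since $0<S''(s+s')\le e^{|s'|}S'(s)$, Taylor's formula gives, on the stencil,
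\[
\tilde\phi=(1-s_0)\phi+s_0\psi+{\rm const}+O(\kappa s_0\dx).
\]
The operator $R$ is convex and ignores constants. On functions of oscillation at most $M\dx$, which include $\tilde\phi$, it has Lipschitz constant $O(1/\dx)$. Therefore
\[
R[\tilde\phi]\le(1-s_0)r+s_0(R[\psi]+C_1\kappa).
\]
Choose $\kappa$ with $C_1\kappa\le\beta$. If $\phi-\psi\ge\nu/2$ at the top, the right side is at most $r$. Otherwise $s_0\le e^{-\kappa\nu/(2\dx)}$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
Fix an orbit $\gamma=\gamma_i$ and omit the index. By Lemma \ref{floquet}(2) and hyperbolicity, the graph of $G^+$ is the unstable subspace. So the local unstable manifold is the graph of $\zeta_x$ for a smooth solution $\zeta$ of (\ref{HJ}) on a tube. This function is periodic because $\gamma$ has zero action. The backward characteristics $y(s)$ of $\zeta$ approach $\gamma(s)$ exponentially, together with their derivatives in the endpoint.

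We construct (\ref{WKB}) by the usual transport equations (compare \cite{FS}). The coefficient of $\dx^k$ on its left side is $(\partial_t+H_p(x,t,\zeta_x)\cdot\partial_x)\phi_k-f_k$, where $f_k$ is smooth and determined by $\zeta,\phi_1,\dots,\phi_{k-1}$. It equals the constant $-\Gamma_k$ for
\begin{gather*}
\Gamma_k=\langle f_k\rangle,\\
\phi_k(x,t)=\int_{-\infty}^t\{f_k(y(s),s)-f_k(\gamma(s),s)\}\,ds+\int_0^t\{f_k(\gamma(s),s)-\Gamma_k\}\,ds ,
\end{gather*}
where $y(t)=x$. The number $\Gamma_k$ is forced, and the periodic function $\phi_k$ is unique up to a constant. By (\ref{taylor}) and (\ref{identity}), $\Gamma_1=\Gamma(\gamma)/(2\lambda)$.

Put $\phi=\zeta+\sum_{k\le n}\dx^k\phi_k$ and $r_\Delta=-\sum_{k\le n}\Gamma_k\dx^k$. Let $\bv_\Delta\to\bv$ along a subsequence, and add constants so that $\zeta=\Phi=\bv$ on $\gamma$. Following the backward characteristics of $\zeta$, we see that $\bv\le\zeta$ near $\gamma$, and that $\Phi<\zeta$ near $\gamma$ except on $\gamma$. Fix a thin tube $U$ and $0<\nu<\min_{\partial U}(\zeta-\Phi)$. By (W4), Lemma \ref{soft} applies on $U$ with $\psi=\Phi$ and gives
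\[
R[\tilde\phi]\le r_\Delta+C\dx^{n+1}.
\]

Let $\hat\phi=2\phi-\tilde\phi$. By convexity, $R[\hat\phi]\ge2R[\phi]-R[\tilde\phi]\ge r_\Delta-C\dx^{n+1}$. The difference $\bv_\Delta-\hat\phi$ tends to $\bv-\zeta-(\zeta-\Phi-\nu)_+$, which is zero on $\gamma$ and negative on $\partial U$. So it has an interior maximum. Since $\phi-\tilde\phi$ is a $1$-Lipschitz function of $\phi-\Phi$ and $U$ is thin, $D_x\hat\phi$ is close to $p(t)$. Hence $H_p(x,t,D_x\hat\phi)$ is admissible, and Lemma \ref{touch}(2) gives
\begin{equation}\label{hlow}
h_\Delta\ge r^i_\Delta-C\dx^{n+1}\quad\mbox{for every }i .
\end{equation}

Now let $Z$ be as in Proposition \ref{lower}, and suppose that $\gamma_i\subset Z$. As in Step 3 of Lemma \ref{local}, the backward calibrated curves of $\bv$ ending near $\gamma_i$ stay $C^1$-close to it. They therefore lie on the local unstable manifold, and $\bv=\zeta$ on $U$ if $U$ is thin. Then $\bv_\Delta-\tilde\phi$ tends to $(\zeta-\Phi-\nu)_+$ and has an interior minimum. Lemma \ref{touch}(1) gives
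\begin{equation}\label{hup}
h_\Delta\le r^i_\Delta+C\dx^{n+1}\quad\mbox{if }\gamma_i\subset Z .
\end{equation}
For large $n$, (\ref{hlow}) and (\ref{hup}) show that $\gamma_i\subset Z$ implies $i\in I_*$. Since $Z$ is nonempty, they also give the expansion along every convergent subsequence, and hence along the whole family. The remaining statements follow as in parts (3) and (4) of the proof of Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
We no longer normalize $h(0)$. We write $R_F$ for the operator belonging to $H=\frac12p^2-F$.

{\it Step 1: the difference solutions.} Let $\|F-F_0\|_\infty\le\frac12$. Let $\hat R$ be obtained from $R_F$ by continuing $\frac12p^2$ affinely, as a $C^1$ function $\hat H$, for $|p|\ge4$. On time-independent functions on $\dx\Z/\Z$, the map $v\mapsto v-\dt\,\hat R[v]$ is monotone and commutes with constants. So for $\alpha>0$ the equation $\alpha v+\hat R[v]=0$ has a solution, by contraction. Evaluating it at a minimum point gives $\alpha v\ge\min F$.

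Thus the slopes $d_m=[v((m+1)\dx)-v(m\dx)]/\dx$ satisfy
\[
\frac{d_{m-1}-d_m}{2\lambda}+\hat H\Big(\frac{d_{m-1}+d_m}2\Big)\le\max F-\min F\le3 .
\]
If $d_{m-1}$ is maximal or $d_m$ is minimal, both terms on the left are nonnegative. Therefore $\max|d_m|\le\sqrt6+3\lambda<4$. Letting $\alpha\to0$ gives a time-independent solution $v_{F,N}$ of (\ref{LF}) whose slopes are bounded by $4<\lambda^{-1}$.

By Lemma \ref{touch}, any two solutions satisfying (S) have the same $h_\Delta$. Since the weights are positive, a minimum of their difference spreads from the top to the whole stencil, and then to the whole grid by periodicity. This proves (2). By uniqueness and compactness, $v_{F,N}$ depends continuously on $F$, modulo constants, for fixed $N$.

{\it Step 2: instability.} Let $V$ be the $\frac13$-periodic function equal to $\frac2{3\pi}(1-\cos3\pi x)$ for $|x|\le\frac16$. It solves $\frac12(V')^2=F_0$. Put $\nu=\frac12V(\frac1{24})$ and
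\[
{\rm dev}(F,N)=\min_{k\in\R}\ \max_{x\in\dx\Z}|v_{F,N}(x)-V(x)-k| .
\]
We claim that there are $\eta,\sigma>0$ such that, for every $F\in C^2$ with $\|F-F_0\|_\infty\le\eta$ and all sufficiently large $N$,
\begin{equation}\label{unstable}
\max\{{\rm dev}(F,N),\ {\rm dev}(F+e^{-\sigma N}\cos2\pi x,N)\}>\nu/8 .
\end{equation}

Choose $\beta>0$ so that $F_0\ge4\beta$ on $\{V\ge\nu/4\}$, and take $\eta\le\min(\beta,\frac14)$. Let $\kappa$ and $C$ be given by Lemma \ref{soft} with $M=8$; they do not depend on $F$. Put $\sigma=\kappa\nu/2$, $\ep=e^{-\sigma N}$ and $F'=F+\ep\cos2\pi x$. Let $(v,h)$ and $(v',h')$ be the difference solutions for $F$ and $F'$. By Lemmas \ref{touch} and \ref{compact}, $|h-h'|\le\ep$ and $h\to-\min F\ge-\eta$. Suppose that (\ref{unstable}) fails, and normalize $v$ and $v'$ to lie within $\nu/8$ of $V$.

On the interval $|x-\frac13|\le\frac1{24}$ we have $\cos2\pi x<-\frac14$, and so
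\[
R_F[v']=h'+\ep\cos2\pi x\le h'-\ep/4=:r .
\]
Where $v'\ge\nu/2$ we have $V\ge\nu/4$, and hence $R_F[0]=-F\le-3\beta\le r-\beta$ for large $N$. Apply Lemma \ref{soft} with $\phi=v'$ and $\psi=0$. The difference $v-\tilde\phi$ is within $\nu/4+o(1)$ of $(V-\nu)_+$, which is zero at the center of the interval and $\nu$ at its ends. So it has an interior minimum, and Lemma \ref{touch}(1) gives
\[
h\le h'-\ep/4+Ce^{-\kappa\nu N}.
\]
On $|x|\le\frac1{24}$ we have $R_{F'}[v]=h-\ep\cos2\pi x\le h-\ep/4$. The same argument with the roles exchanged gives
\[
h'\le h-\ep/4+Ce^{-\kappa\nu N}.
\]
Adding the two inequalities yields $\ep\le4C\ep^2$, which is false for large $N$. This proves (\ref{unstable}).

{\it Step 3: aliasing.} If $N\equiv1\pmod3$, the function $\cos(2\pi(2N+1)x)$ is even and $\frac13$-periodic, but it equals $\cos2\pi x$ on $\dx\Z$. The scheme sees $F$ only on $\dx\Z$. Using (\ref{unstable}), we can therefore choose inductively $N_j\equiv1\pmod3$ and $s_j\in\{0,1\}$ so that
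\[
F_j=F_{j-1}+s_je^{-\sigma N_j}\cos(2\pi(2N_j+1)x)
\]
satisfies ${\rm dev}(F_j,N_j)>\nu/8$. Each $N_j$ may be taken as large as we wish. So we can arrange that the $F_j$ and their limit $F$ are as close to $F_0$ in $C^2$ as desired. By the continuity in Step 1, we can also arrange that ${\rm dev}(F,N_j)\ge\nu/8$ for all $j$.

The function $F$ is even, $\frac13$-periodic, and holomorphic in the strip $|{\rm Im}\,x|<\sigma/(4\pi)$. Being even and $C^2$-close to $F_0$, it attains its minimum exactly on $\frac13\Z$, with $F''>0$ there. This is (1).

If $3$ divides $N$, translation by $\frac13$ preserves the grid, so $v_{F,N}$ is $\frac13$-periodic by uniqueness. Along these $N$ every limit is constant on $\A$. By (W1) it equals, up to a constant,
\[
V_F(x)=\int_0^{{\rm dist}(x,\frac13\Z)}\sqrt{2(F(s)-\min F)}\,ds .
\]
We have $\|V_F-V\|_\infty<\nu/16$ if $F$ is close enough to $F_0$. On the other hand, every limit along $N_j$ is at distance at least $\nu/8$ from $V+k$ for every constant $k$. This proves (3).
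\end{proof}

\end{document}
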